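\documentclass[12pt,a4paper]{article}
\usepackage{a4wide}
\usepackage{amsfonts,amsmath}
\usepackage{latexsym}
\usepackage{times}
\allowdisplaybreaks

\title{Sharp reverse volume inequalities for the sine transform of even isotropic measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\proof}{\noindent{\it Proof: }}
\newcommand{\proofbox}{\mbox{ $\Box$}\medskip}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\Id}{{\rm Id}}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theo}[lemma]{Theorem}
\newtheorem{coro}[lemma]{Corollary}
\newtheorem{prop}[lemma]{Proposition}

\begin{document}

\maketitle

\begin{abstract}
The sine transform of an even isotropic measure $\mu$ on the sphere is the support function of a
convex body $S_\mu$. Maresch and Schuster conjectured that cross measures maximize the volume of
the polar of $S_\mu$, and that they minimize the volume of $S_\mu$. We prove the first
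conjectured inequality in every dimension. We prove the second one in all sufficiently high
dimensions, where it holds for all intrinsic volumes. Both come with a stability
estimate. The main tool is a comparison, with an explicit remainder, of determinants and other
spectral functions of sums of rank one matrices.
\end{abstract}

\section{Introduction}

Two integral transforms of the area measure of a convex body $K$ in $\R^n$ are classical in
geometric tomography. The cosine transform gives the volumes of the shadows of $K$. The sine
transform gives the boundary measure of the hyperplane sections of $K$, integrated over a family
of parallel hyperplanes. Both transforms are support functions, and it is natural to ask how large
the resulting convex bodies and their polars can be.

We write $B^n$ for the Euclidean unit ball, $\kappa_n$ for its volume, and $\sigma$ for the uniform
probability measure on the unit sphere $S^{n-1}$. Further, $V(\cdot)$ is the volume, $V_k(\cdot)$
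is the $k$th intrinsic volume, $K^*$ is the polar of $K$, and $x|u^\bot$ is the orthogonal
projection of $x$ to $u^\bot$. For notions from convex geometry we refer to
R.~Schneider \cite{Sch14}. A Borel measure $\mu$ on $S^{n-1}$ is isotropic if
$$
\int_{S^{n-1}}u\otimes u\,d\mu(u)=\Id_n ,
$$
and then its total mass is $n$. By a theorem of C.M.~Petty \cite{Pet61}, the area measure of $K$ is
proportional to an isotropic measure precisely if $K$ has minimal surface area among its images
under ${\rm SL}(n)$. A cross measure puts mass $1/2$ on each of the vectors $\pm e_1,\ldots,\pm e_n$,
where $e_1,\ldots,e_n$ is an orthonormal basis. The letter $\nu$ always denotes a cross measure.

For the cosine transform the extremal measures are known. Let $Z_\mu$ be the zonoid with support
function $\int|\langle\cdot,u\rangle|\,d\mu(u)$. The following inequalities go back to
K.M.~Ball \cite{Bal91a,Bal91b}. The equality cases, and the $L_p$ versions in full generality, are
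due to F.~Barthe \cite{Bar98} and E.~Lutwak, D.~Yang, G.~Zhang \cite{LYZ04}.

\bigskip

\noindent{\bf Theorem~A } {\it Every even isotropic measure $\mu$ on $S^{n-1}$ satisfies
$V(Z_\mu^*)\le V(Z_\nu^*)$ and $V(Z_\mu)\ge V(Z_\nu)$. Either equality characterizes cross measures.}

\bigskip

The corresponding problem for the sine transform was studied by G.~Maresch, F.E.~Schuster
\cite{MS12}. They defined the origin symmetric convex body $S_\mu$ by its support function
$$
h_\mu(x)=\int_{S^{n-1}}\|x|u^\bot\|\,d\mu(u),\qquad x\in\R^n .
$$
Thus $S_\mu$ is a Minkowski combination of $(n-1)$-dimensional unit balls. In the plane, $S_\mu$ is
a rotated copy of $Z_\mu$, so we assume that $n\ge3$ throughout the paper.

\bigskip

\noindent{\bf Theorem~B } (G.~Maresch, F.E.~Schuster) {\it Among even isotropic measures $\mu$ on
$S^{n-1}$, the measure $n\sigma$ minimizes $V(S_\mu^*)$ and maximizes $V(S_\mu)$. In the reverse
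direction, there is a sequence $\varepsilon_n\to0$ such that}
$$
V(S_\mu^*)\le(1+\varepsilon_n)V(S_\nu^*)\qquad\mbox{\it and}\qquad
V(S_\mu)\ge(1-\varepsilon_n)V(S_\nu).
$$

\medskip

It is conjectured in \cite{MS12} that both reverse inequalities hold with $\varepsilon_n=0$, and that
cross measures are the only extremizers. The reverse inequalities in Theorems~A and B are proved
by means of the Brascamp-Lieb inequality and its reverse form. In the setting of Theorem~B,
however, these inequalities are strict even for cross measures. The same obstacle occurs in
the work of A.-J.~Li, D.~Xi, G.~Zhang \cite{LXZ17} on cosine transforms on Grassmannians (see also
A.-J.~Li, Q.~Huang \cite{LH26} for the underlying equality cases). Their reverse inequalities are
attained by orthogonal decompositions of $\R^n$ into subspaces of equal dimension, and there is no
such decomposition into hyperplanes.

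We measure how far $\mu$ is from being a cross measure by
$$
\Delta(\mu)=\int_{S^{n-1}}\int_{S^{n-1}}\langle u,v\rangle^2\left(1-\langle u,v\rangle^2\right)d\mu(u)\,d\mu(v).
$$
This quantity vanishes if and only if any two vectors in the support of $\mu$ are parallel or
orthogonal. For an even isotropic measure, this means that $\mu$ is a cross measure. Our first
result settles the conjecture for the polar body.

\begin{theo}
\label{polar}
If $n\ge3$ and $\mu$ is an even isotropic measure on $S^{n-1}$, then
$$
V(S_\mu^*)\le\left(1-\frac{\Delta(\mu)}{160\,n^4}\right)V(S_\nu^*).
$$
In particular, $V(S_\mu^*)$ is maximal precisely for cross measures.
\end{theo}

In Theorem~\ref{general}, we prove such an inequality for all dual volumes of positive order and for
the $L_p$ sine transforms with $0<p<2$. Our second result settles the conjecture for $S_\mu$ in high
dimensions, in a stronger form. Note that $V_1(S_\mu)$ does not depend on $\mu$.

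\begin{theo}
\label{primal}
There is an absolute constant $n_0$ with the following property. If $n\ge n_0$, $2\le k\le n$, and
$\mu$ is an even isotropic measure on $S^{n-1}$, then
$$
V_k(S_\mu)\ge\left(1+\frac{k(k-1)}{4n^6}\,\Delta(\mu)\right)V_k(S_\nu).
$$
In particular, for $n\ge n_0$ the volume $V(S_\mu)$ is minimal precisely for cross measures.
\end{theo}

The exponent $1$ of $\Delta(\mu)$ cannot be lowered in either theorem. Indeed, for isotropic measures we have
$\Delta(\mu)=n-\|\int u^{\otimes4}d\mu(u)\|^2$, which is concave in $\mu$. Hence $\mu_t=(1-t)\nu+t\mu$
satisfies $\Delta(\mu_t)\ge t\Delta(\mu)$, while the volumes for $\mu_t$ and for $\nu$ differ by $O(t)$.

We have not computed $n_0$, and the conjectured lower bound on $V(S_\mu)$ remains open for
$3\le n<n_0$. In these dimensions we can only show that cross measures minimize $V_2(S_\mu)$; see
Proposition~\ref{second}.

Let us state what these results say about sections. For a convex body $K$ with surface area $S(K)$,
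let $\Psi K$ be the convex body with support function
$$
h_{\Psi K}(v)=\int_{\R}{\cal H}^{n-2}\left(\partial K\cap(v^\bot+tv)\right)dt,\qquad v\in S^{n-1},
$$
where ${\cal H}^{n-2}$ is the Hausdorff measure. Up to normalization, this is the operator
considered in \cite{MS12}.

\begin{coro}
\label{cube}
Among the convex bodies $K$ in $\R^n$, $n\ge3$, which have minimal surface area among their images under
${\rm SL}(n)$, the product $S(K)^nV((\Psi K)^*)$ is maximal precisely for cubes. If $n\ge n_0$, then
$V(\Psi K)/S(K)^n$ is minimal in this class precisely for cubes.
\end{coro}

A related idea of K.J.~B\"or\"oczky, F.~Fodor, D.~Hug \cite{BFH19} is to keep the
remainder in the determinant estimate behind Theorem~A. We recall it in Section~\ref{secreview},
where we also describe the plan of the paper.

\section{A brief review of the determinant method}
\label{secreview}

If $\sum_ic_iu_i\otimes u_i=\Id_n$ for unit vectors $u_i$ and weights $c_i>0$, then the Cauchy-Binet
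formula and the inequality between the arithmetic and the geometric mean give
\begin{equation}
\label{BB}
\det\Big(\sum_ic_it_i\,u_i\otimes u_i\Big)\ge\prod_it_i^{c_i}\qquad\mbox{for }t_i>0 .
\end{equation}
In F.~Barthe's \cite{Bar98} proof of Theorem~A, the left side of (\ref{BB}) is the Jacobian of the
gradient of a convex function. K.J.~B\"or\"oczky, D.~Hug \cite{BH17} added to (\ref{BB}) a
remainder that measures the spread of the $t_i$. It is shown in \cite{BFH19} that this remainder,
after integration, controls the distance of $\mu$ from the cross measures. The reason is that $t_i$
is a non-constant function of $\langle x,u_i\rangle$. This leads to a stability version of Theorem~A.

A determinant of the same shape governs $S_\mu$. If $\mu$ has masses $c_i$ at the points $u_i$, and
$v_i=u_i|\theta^\bot\neq0$, then $\sum_ic_iv_i\otimes v_i$ is the identity of $\theta^\bot$, and
the Jacobian of $\nabla h_\mu:S^{n-1}\to\partial S_\mu$ at $\theta$ is
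\begin{equation}
\label{jac}
\det\Big(\sum_ic_it_i\,v_i\otimes v_i\Big),\qquad t_i=\sum_jc_j\|v_j\|^{-1}-\|v_i\|^{-3}.
\end{equation}
Here the $t_i$ contain a common term whose fluctuation works against the conjecture. So the
gain from the determinant is needed for the inequality itself, and it is needed with the correct
constant. In high dimensions, gain and loss turn out to be in the ratio $12:9$. For this reason we
use a remainder in the mean, taken relative to
the cross measure, whereas the remainder of \cite{BH17,BFH19} is pointwise.

This is done in Section~\ref{seccomp}, for arbitrary smooth spectral functions of random sums of rank
one matrices. In Section~\ref{secjac}, we express the integrated Jacobian by such a function and
estimate its derivatives. Section~\ref{seccross} locates a cross measure near $\mu$, which we need in
order to handle the singularities in (\ref{jac}). Theorem~\ref{polar} is proved in
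Section~\ref{secpolar}, using only Section~\ref{seccomp}, and Theorem~\ref{primal} is proved in
Section~\ref{secprimal}. Section~\ref{seclast} contains the proof of Corollary~\ref{cube} and the
case of $V_2$.

\section{An auxiliary comparison result}
\label{seccomp}

In this section, $\Phi:\R^n\to\R$ is a $C^4$ function which is invariant under permutations of the
coordinates, and $e_1,\ldots,e_n$ is the standard basis. For a symmetric matrix $X$, we write
$\Phi(X)$ for the value of $\Phi$ at the vector $\lambda(X)$ of eigenvalues, and $\|X\|$ for the
operator norm. We set
$$
\DD=\partial_1-\partial_2 .
$$
For the determinant, $\DD^4\Phi=0$, and Proposition~\ref{compare} below reduces to a consequence of
the Cauchy-Binet formula. The proof of the proposition follows Lindeberg's replacement scheme. A
condition on the fourth derivative also appears in the comparison of classical and free
convolution by O.~Hein\"avaara \cite{Hei26}, which concerns functions of the form
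$\sum_jf(y_j)$.

\begin{lemma}
\label{onestep}
Let $X$ be positive semi-definite, with eigenvalues $\lambda=(\lambda_1,\ldots,\lambda_n)$ and a
corresponding orthonormal basis of eigenvectors $b_1,\ldots,b_n$. If $u\in S^{n-1}$ and $s\ge0$, then
$$
\sum_{j=1}^n\langle u,b_j\rangle^2\,\Phi(\lambda+se_j)-\Phi(X+s\,u\otimes u)\ge
\frac{s^2}{24}\,\left\|(Xu)|u^\bot\right\|^2\cdot\min_{y\in\Lambda}\DD^4\Phi(y),
$$
where $\Lambda=\{y\in[0,\|X\|+s]^n:\ y_1+\ldots+y_n={\rm tr}\,X+s\}$.
\end{lemma}
\proof By continuity, we may assume that $\lambda_1<\ldots<\lambda_n$ and $\langle u,b_j\rangle\ne0$
for all $j$. Then no eigenvector of $X_t=X+t\,u\otimes u$ is orthogonal to $u$, so the eigenvalues
$\lambda_1(t)<\ldots<\lambda_n(t)$ of $X_t$ are simple. Let $b_j(t)$ be the unit eigenvectors, and let
$w_j(t)=\langle u,b_j(t)\rangle^2$. First order perturbation theory gives
$$
\lambda_j'=w_j,\qquad w_j'=2w_j\sum_{i\ne j}\frac{w_i}{\lambda_j-\lambda_i}.
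$$
For $t\in[0,s]$, we put $r=s-t$ and
$$
G(t)=\sum_{j=1}^nw_j(t)\,\Phi(\lambda(t)+re_j).
$$
We have to estimate $G(0)-G(s)$. Since $\sum_jw_j=1$, we get $G'=\sum_{i<j}w_iw_jT_{ij}$, where
$$
T_{ij}=2\,\frac{\Phi(\lambda+re_j)-\Phi(\lambda+re_i)}{\lambda_j-\lambda_i}
+(\partial_i-\partial_j)\Phi(\lambda+re_j)+(\partial_j-\partial_i)\Phi(\lambda+re_i)
$$
and $\lambda=\lambda(t)$. Fix $t$ and $i<j$, and let $d=\lambda_j-\lambda_i$. Let $\varphi(x)$ be the
value of $\Phi$ at the point $y(x)$ with
$$
y_j-y_i=x,\qquad y_i+y_j=\lambda_i+\lambda_j+r,\qquad y_m=\lambda_m\mbox{ \ for }m\ne i,j .
$$
Then $\varphi$ is even, and $(\partial_j-\partial_i)\Phi(y(x))=2\varphi'(x)$. Two partial
integrations, and then the fact that $\varphi'''$ is odd, show that
\begin{align*}
-T_{ij}&=2\varphi'(r+d)+2\varphi'(r-d)-\frac2d\left(\varphi(r+d)-\varphi(r-d)\right)\\
&=\frac1d\int_{-d}^d(d^2-x^2)\,\varphi'''(x+r)\,dx
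=\frac1d\int_{-d}^d\int_0^r(d^2-x^2)\,\varphi^{(4)}(x+z)\,dz\,dx .
\end{align*}
The set $\Lambda$ is convex and invariant under permutations, and it contains $y(d+r)=\lambda+re_j$.
Hence it contains $y(x)$ for $|x|\le d+r$. Writing $\gamma=\min_\Lambda\DD^4\Phi$, we have
$\varphi^{(4)}\ge\gamma/16$ in this range, and so $-T_{ij}\ge\gamma\,d^2r/12$. Finally,
$$
\sum_{i<j}w_iw_j(\lambda_j-\lambda_i)^2=\|X_tu\|^2-\langle X_tu,u\rangle^2=\left\|(Xu)|u^\bot\right\|^2
$$
does not depend on $t$. Integration over $t\in[0,s]$ yields the lemma.
\proofbox

For an isotropic measure $\mu$ and $s=(s_1,\ldots,s_N)\in[0,\infty)^N$, we define
$$
I_\Phi(\mu;s)=\E\,\Phi\Big(\sum_{l=1}^Ns_l\,u_l\otimes u_l\Big),
$$
where $u_1,\ldots,u_N$ are independent random vectors with distribution $\mu/n$.

\begin{prop}
\label{compare}
Let $\gamma,\varepsilon\ge0$, and assume that $\DD^4\Phi(y)\ge\gamma-\varepsilon\sum_je^{y_j}$ for all
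$y\in[0,\infty)^n$ with $\sum_jy_j=\sum_ls_l$.
\begin{description}
\item{\rm (i)} If $\varepsilon=0$, then
$$
I_\Phi(\nu;s)-I_\Phi(\mu;s)\ge\frac{\gamma\,\Delta(\mu)}{24\,n^2}\sum_{m<l}s_m^2s_l^2 .
$$
\item{\rm (ii)} If $N\le n$ and $s_1,\ldots,s_N\le L$, then the inequality in {\rm (i)} holds for any
$\varepsilon$, with $C\varepsilon n^3\Delta(\mu)$ subtracted from the right side. Here $C$ depends only on $L$.
\end{description}
\end{prop}
\proof Let $j_1,\ldots,j_N$ be uniformly distributed in $\{1,\ldots,n\}$, independent of each other and
of the $u_l$. For $l=0,\ldots,N$, we set
$$
X_l=\sum_{m\le l}s_m\,u_m\otimes u_m,\qquad Y_l=\sum_{m>l}s_me_{j_m},\qquad
\Phi_l(y)=\E\,\Phi(y+Y_l).
$$
Each $\Phi_l$ is invariant under permutations. The numbers $G_l=\E\,\Phi_l(X_l)$ satisfy
$G_0=I_\Phi(\nu;s)$ and $G_N=I_\Phi(\mu;s)$.

We apply Lemma~\ref{onestep} to $\Phi_l$, $X_{l-1}$, $u_l$, $s_l$, and average over $u_l$ first.
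By isotropy, $\langle u_l,b_j\rangle^2$ has mean $1/n$, so the sum in the lemma has mean
$\Phi_{l-1}(X_{l-1})$. Therefore
\begin{equation}
\label{step}
G_{l-1}-G_l\ge\frac{s_l^2}{24}\,\E\Big[\Big\|\sum_{m<l}s_mz_m\Big\|^2\min_{\Lambda}\DD^4\Phi_l\Big],
\qquad z_m=\langle u_m,u_l\rangle\,u_m|u_l^\bot .
\end{equation}
Given $u_l$, the vectors $z_m$ are independent, and they have mean zero by isotropy. Moreover,
$\E\|z_m\|^2=\Delta(\mu)/n^2$. Hence
$\E\|\sum_{m<l}s_mz_m\|^2=n^{-2}\Delta(\mu)\sum_{m<l}s_m^2$, and summing (\ref{step}) proves (i).

In case (ii), each coordinate $Y_{l,j}$ of $Y_l$ satisfies $\E e^{Y_{l,j}}\le(1+e^L/n)^n\le C$. Thus
$$
\min_\Lambda\DD^4\Phi_l\ge\gamma-C\varepsilon n\,e^{\|X_{l-1}\|}.
$$
For $m<l$, the matrix $X'=X_{l-1}-s_mu_m\otimes u_m$ is independent of $z_m$, and
$\|X_{l-1}\|\le\|X'\|+L$. Part (i) for the function $\sum_je^{y_j}$, with $\gamma=0$, gives the familiar
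bound $\E e^{\|X'\|}\le\E\,{\rm tr}\,e^{X'}\le Cn$. Consequently,
$$
\E\Big[\Big\|\sum_{m<l}s_mz_m\Big\|^2e^{\|X_{l-1}\|}\Big]\le
nL^2\sum_{m<l}\E\left[\|z_m\|^2e^{\|X_{l-1}\|}\right]\le Cn\,\Delta(\mu).
$$
So each of the at most $n$ inequalities (\ref{step}) loses at most $C\varepsilon n^2\Delta(\mu)$.
\proofbox

\section{The integrated Jacobian}
\label{secjac}

For a $C^2$ function $F$ on $S^{n-1}$, let $A[F](\theta)$ be the Hessian of its $1$-homogeneous
extension, restricted to $\theta^\bot$. If $F(\theta)=\chi(t)$ with $t=\langle\theta,u\rangle$ for a unit vector $u$, then
\begin{equation}
\label{hess}
A[F](\theta)=\left(\chi(t)-t\chi'(t)\right)\Id+\chi''(t)\,v\otimes v,\qquad v=u|\theta^\bot,
\end{equation}
where $\|v\|^2=1-t^2$. The mixed volume extends to a symmetric multilinear form on $C^2$ functions by
\begin{equation}
\label{mixed}
V(F_1,\ldots,F_n)=\kappa_n\int_{S^{n-1}}F_n\,D\left(A[F_1],\ldots,A[F_{n-1}]\right)d\sigma ,
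\end{equation}
where $D$ is the mixed discriminant, normalized by $D(A,\ldots,A)=\det A$ (see \cite[Chapter~5]{Sch14}).

Our building blocks are the functions
$$
F_{s,u}(\theta)=\psi\left(s\langle\theta,u\rangle^2\right),\qquad
\psi(x)=1-\sum_{j\ge1}\frac{x^j}{2^j\,j!\,(2j-1)},
$$
for $s\in\R$ and $u\in S^{n-1}$. If $\xi$ is a standard Gaussian variable, then comparing power series gives
\begin{equation}
\label{psi}
\E\,\psi(\xi^2t^2)=\sqrt{1-t^2}\mbox{ \ for }|t|\le1,\qquad
\psi(-t^2)=\sqrt{\pi/2}\;\E|\xi+t|\mbox{ \ for }t\in\R .
\end{equation}
It follows from (\ref{hess}) that
\begin{equation}
\label{hessF}
A[F_{s,u}](\theta)=e^{st^2/2}\left(\Id-s\,v\otimes v\right).
\end{equation}
We define
$$
J(y)=\kappa_n^{-1}\,V(F_{y_1,e_1},\ldots,F_{y_n,e_n}),\qquad y\in\R^n .
$$
This is an entire function, and it is invariant under permutations. (It is a confluent hypergeometric function
of a matrix argument, cf.\ R.J.~Muirhead \cite{Mui82}, but we do not use this fact.)

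\begin{lemma}
\label{spectral}
If $s_1,\ldots,s_n\in\R$ and $u_1,\ldots,u_n\in S^{n-1}$, then
$$
V(F_{s_1,u_1},\ldots,F_{s_n,u_n})=\kappa_n\,J\Big(\sum_{l=1}^ns_l\,u_l\otimes u_l\Big).
$$
\end{lemma}
\proof First let $s_l=-m_l^2\le0$ for all $l$. If $g_1,\ldots,g_n$ are independent standard Gaussian
vectors, then (\ref{psi}) shows that
$F_{s_l,u_l}(\theta)=\sqrt{\pi/2}\,\E|\langle g_l+m_lu_l,\theta\rangle|$ is the support function of a
zonoid. By the formula for mixed volumes of zonoids (see \cite[Section~5.3]{Sch14}, and
R.A.~Vitale \cite{Vit91} for its probabilistic form), the left side is a constant depending only on $n$ times
$$
\E\left|\det[g_1+m_1u_1,\ldots,g_n+m_nu_n]\right| .
$$
The law of the matrix $[g_1,\ldots,g_n]$ is invariant under multiplication by orthogonal matrices from
either side. So this expectation depends only on the singular values of $[m_1u_1,\ldots,m_nu_n]$; that
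is, on the eigenvalues of $\sum_ls_lu_l\otimes u_l$. This proves the lemma if all $s_l\le0$.

Now replace each $s_l$ by $\tau s_l$. Both sides are entire functions of $\tau$, and their Taylor
coefficients are polynomials in $s_1,\ldots,s_n$. These polynomials agree on the negative orthant, and
hence everywhere.
\proofbox

In the rest of this section, we fix $L\ge1$. The constants $C$ depend only on $L$, and $o(1)$ denotes
quantities which tend to zero as $n\to\infty$, uniformly in $y$ and $\theta$.

\begin{lemma}
\label{fourth}
Let $n\geq 6$, and let $y\in[0,\infty)^n$ satisfy $\bar y=\frac1n\sum_jy_j\le L$. Put $y_{\max}=\max_jy_j$.
\begin{description}
\item{\rm (i)} We have $|\DD^4J(y)|\le Ce^{y_{\max}/2}$.
\item{\rm (ii)} If $y_{\max}\le n^{1/4}$, then $\DD^4J(y)=-(3+o(1))\,e^{-\bar y/2}\,n^{-4}$.
\end{description}
\end{lemma}
\proof For a set $M$ of indices, let $y_M=\prod_{j\in M}y_j$ and $\theta_M^2=\sum_{j\in M}\theta_j^2$.
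The Gram determinant of the vectors $e_j|\theta^\bot$, $j\in M$, is $1-\theta_M^2$. Thus (\ref{mixed}),
(\ref{hessF}) and the Cauchy-Binet formula give $J(y)=\int\Omega\,\Pi\,d\sigma$, where
$$
\Omega=\psi(y_n\theta_n^2)\exp\Big(\frac12\sum_{j<n}y_j\theta_j^2\Big),\qquad
\Pi=\sum_{M\subseteq\{1,\ldots,n-1\}}(-1)^{|M|}a_{|M|}\,y_M(1-\theta_M^2)
$$
and $a_m=(n-1-m)!/(n-1)!$. Let $b=(\theta_1^2-\theta_2^2)/2$. Then $\DD\Omega=b\Omega$ and $\DD^3\Pi=0$, so
\begin{equation}
\label{D4}
\DD^4J(y)=\int_{S^{n-1}}\Omega\left(b^4\Pi+4b^3\DD\Pi+6b^2\DD^2\Pi\right)d\sigma .
\end{equation}
With sums over $M\subseteq\{3,\ldots,n-1\}$, we have
\begin{align*}
\DD\Pi&=\sum_M(-1)^{|M|}y_M\left(2b\,a_{|M|+1}+a_{|M|+2}(y_2-y_1)(1-\theta_1^2-\theta_2^2-\theta_M^2)\right),\\
\DD^2\Pi&=-2\sum_M(-1)^{|M|}y_M\,a_{|M|+2}(1-\theta_1^2-\theta_2^2-\theta_M^2).
\end{align*}
In these sums, Maclaurin's inequality gives $\sum_{|M|=m}y_M\le\binom{n-3}{m}(2L)^m$, and hence
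\begin{equation}
\label{dom}
n^i\,a_{m+i}\sum_{|M|=m}y_M\le2\,\frac{(2L)^m}{m!}
\end{equation}
for $i=1,2$. In the same way, (\ref{dom}) holds with $i=0$ for the sum defining $\Pi$. Therefore
\begin{equation}
\label{crude}
|\Pi|\le C,\qquad|\DD\Pi|\le C\left(\frac{|b|}n+\frac{y_{\max}}{n^2}\right),\qquad|\DD^2\Pi|\le\frac C{n^2}.
\end{equation}
Since $|\psi(x)|\le e^{x/2}$ for $x\ge0$, we also have $|\Omega|\le e^{Q/2}$, where
$Q=\sum_jy_j\theta_j^2\le y_{\max}$. This proves (i).

Now let $y_{\max}\le n^{1/4}$. For each fixed $m$, the left side of (\ref{dom}) is
$\bar y^m/m!+o(1)$. The terms containing $\theta_M^2$ are negligible, because
$\sum_{|M|=m}y_M\theta_M^2\le y_{\max}\sum_{|M|=m-1}y_M$. As (\ref{dom}) provides a summable
majorant, we obtain
\begin{equation}
\label{asym}
\Pi=e^{-\bar y}+o(1),\qquad n^2\DD^2\Pi=-2(1-\theta_1^2-\theta_2^2)\,e^{-\bar y}+o(1).
\end{equation}

With respect to $\sigma$, the function $Q$ has mean $\bar y$ and variance at most
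$3n^{-2}\sum_jy_j^2=o(1)$, and $y_n\theta_n^2$ has mean $o(1)$. Hence $\Omega-e^{\bar y/2}$ tends to
zero in measure. Jensen's inequality for the squared length of a standard Gaussian vector
$(\xi_1,\ldots,\xi_n)$ shows, for large $n$, that
$$
\int\Omega^4\,d\sigma\le\int e^{2Q}\,d\sigma\le\E\exp\Big(\frac2n\sum_jy_j\xi_j^2\Big)
=\prod_j\Big(1-\frac{4y_j}n\Big)^{-1/2}\le C .
$$
It follows that $\|\Omega-e^{\bar y/2}\|_{L_2(\sigma)}=o(1)$. Each moment of $n\theta_1^2$ and
$n\theta_2^2$ is bounded in $n$, and
\begin{equation}
\label{bmom}
\int b^2\,d\sigma=\frac1{n(n+2)},\qquad\int b^4\,d\sigma=\frac9{n(n+2)(n+4)(n+6)} .
\end{equation}
By (\ref{crude}), the middle term in (\ref{D4}) contributes $o(1)\,n^{-4}$. By (\ref{asym}) and
(\ref{bmom}), the first term contributes $(9+o(1))e^{-\bar y/2}n^{-4}$, and the last term
contributes $-(12+o(1))e^{-\bar y/2}n^{-4}$. This proves (ii).
\proofbox

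The numbers $12$ and $9$ are the gain from the determinant and the loss from the common term
mentioned in Section~\ref{secreview}.

\section{Isotropic measures and the nearest cross measure}
\label{seccross}

As in \cite[Section~5]{BFH19}, we select a well spread $n$-tuple from the support of $\mu$. Here we do
so at random, with the Cauchy-Binet weights. Given an orthonormal basis $e_1,\ldots,e_n$, we write in
this section $u_j=\langle u,e_j\rangle$ and
$$
\omega(u)=1-\sum_ju_j^4=\sum_{i\ne j}u_i^2u_j^2\qquad\mbox{for }u\in S^{n-1}.
$$

\begin{lemma}
\label{basis}
For any isotropic measure $\mu$ on $S^{n-1}$, there is an orthonormal basis such that
$$
\int\omega\,d\mu\le6n\Delta(\mu)\qquad\mbox{and}\qquad
\left|\int u_i^3u_j\,d\mu(u)\right|\le6n\Delta(\mu)\mbox{ \ for }i\ne j .
$$
\end{lemma}
\proof For $v\in S^{n-1}$, let $\delta(v)=\int\langle u,v\rangle^2(1-\langle u,v\rangle^2)\,d\mu(u)$. By
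isotropy, $\int\omega\,d\mu=\sum_j\delta(e_j)$. We choose the basis which minimizes this sum.

The integrand in $\delta(v)$ is the square of $\frac12|\sin2\angle(u,v)|$, which is $1$-Lipschitz in $v$
for the geodesic distance. So $\sqrt\delta$ is $\sqrt n$-Lipschitz, and
$\delta(v')\le2\delta(v)+5n\|v-v'\|^2$ for $v,v'\in S^{n-1}$.

Let $(v_1,\ldots,v_n)$ have the density $\det[v_1,\ldots,v_n]^2/n!$ with respect to $\mu^{\otimes n}$.
For a linear subspace $H$, we have $\int{\rm dist}(v,H)^2d\mu(v)=n-\dim H$. Integrating out one vector at a
time, we see that this is a probability density, that each $v_l$ has the distribution $\mu/n$, and that
each pair $(v_l,v_m)$, $l\neq m$, has the density $(1-\langle v_l,v_m\rangle^2)/(n(n-1))$ with respect to $\mu\otimes\mu$. Hence
$$
\E\sum_l\delta(v_l)=\Delta(\mu),\qquad\E\sum_{l\ne m}\langle v_l,v_m\rangle^2=\Delta(\mu).
$$
Let $\Gamma$ be the Gram matrix of $v_1,\ldots,v_n$. The polar decomposition of $[v_1,\ldots,v_n]$
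provides an orthonormal basis $v_1',\ldots,v_n'$ with
$$
\sum_l\|v_l-v_l'\|^2=\|\Gamma^{1/2}-\Id_n\|_{\rm HS}^2\le\|\Gamma-\Id_n\|_{\rm HS}^2=\sum_{l\ne m}\langle v_l,v_m\rangle^2 ,
$$
where $\|\cdot\|_{\rm HS}$ is the Hilbert-Schmidt norm.
Thus $\E\sum_l\delta(v_l')\le(2+5n)\Delta(\mu)$, and the first estimate follows.

Rotating the minimizing basis in the plane of $e_i$ and $e_j$ shows that
$\int u_i^3u_j\,d\mu=\int u_iu_j^3\,d\mu$. Since $\int u_iu_j\|u\|^2d\mu=0$, we obtain
$$
2\left|\int u_i^3u_j\,d\mu\right|=\Big|\int u_iu_j\sum_{m\ne i,j}u_m^2\,d\mu\Big|\le\int\omega\,d\mu .
$$
This gives the second estimate.
\proofbox

\begin{lemma}
\label{test}
Let $\nu$ be the cross measure of the basis in Lemma~\ref{basis}, and let $U$ be an even continuous
function on $S^{n-1}$ with $|U|\le\varepsilon$. Assume that for each $j$ there is $a_j\in e_j^\bot$ such that
$\|a_j\|\le\varepsilon$ and
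\begin{equation}
\label{semi}
U(u)\ge U(e_j)+\langle a_j,u\rangle-\varepsilon\|u-e_j\|^2\qquad\mbox{for }u\in S^{n-1}.
\end{equation}
Then $\int U\,d\mu-\int U\,d\nu\ge-12n^3\varepsilon\,\Delta(\mu)$.
\end{lemma}
\proof We consider the even polynomial $P(u)=\sum_iU(e_i)u_i^2+\sum_iu_i^3\langle a_i,u\rangle$, and
claim that $U\ge P-7\varepsilon\omega$. Given $u$, choose $j$ such that $|u_j|$ is maximal. By evenness, we may assume that
$u_j>0$. The number $r=1-u_j^2$ satisfies $r\le\omega(u)$ and $\|u-e_j\|^2\le2r$. In addition,
$$
\left|P(u)-U(e_j)-\langle a_j,u\rangle\right|\le2\varepsilon r+\varepsilon(1-u_j^3)+\varepsilon\sum_{i\ne j}|u_i|^3\le5\varepsilon r ,
$$
and the claim follows from (\ref{semi}). By isotropy and Lemma~\ref{basis}, we have
$\int P\,d\mu\ge\int U\,d\nu-6n^3\varepsilon\Delta(\mu)$ and
$7\varepsilon\int\omega\,d\mu\le6n^3\varepsilon\Delta(\mu)$.
\proofbox

\section{The volume of $S_\mu^*$}
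\label{secpolar}

We prove a more general statement than Theorem~\ref{polar}. The argument writes the integrand as a
mixture of Gaussians. This device is well known in the study of sections of $\ell_p$ balls; see, for example,
A.~Eskenazis, P.~Nayar, T.~Tkocz \cite{ENT18}.

\begin{theo}
\label{general}
Let $0<p<2$ and $q>0$. For an isotropic measure $\mu$ on $S^{n-1}$, let
$H_\mu(\theta)=\int\|\theta|u^\bot\|^p\,d\mu(u)$. Then
$$
\int_{S^{n-1}}H_\nu^{-q}\,d\sigma-\int_{S^{n-1}}H_\mu^{-q}\,d\sigma\ge
\frac{3p^2(2-p)^2}{16}\cdot\frac{q(q+1)\,\Delta(\mu)}{n^{q+3}(n+2)(n+4)(n+6)} .
$$
\end{theo}
\proof Let $\pi$ be the measure on $(0,\infty)$ with density $\frac{p/2}{\Gamma(1-p/2)}\,s^{-1-p/2}$. Then
$$
x^{p/2}=\int(1-e^{-sx})\,d\pi(s)\mbox{ \ for }x\ge0,\qquad\int s^2e^{-s}\,d\pi(s)=\frac{p(2-p)}4 .
$$
For $\delta>0$, let $\pi_\delta$ be the restriction of $\pi$ to $[\delta,\infty)$, and let $a<\infty$ be its total
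mass. As $\delta\to0$, the function $H_\mu(\theta)$ is the increasing limit of
$$
H_{\mu,\delta}(\theta)=na-\int\!\!\int e^{-s}e^{s\langle\theta,u\rangle^2}d\mu(u)\,d\pi_\delta(s).
$$
Let $\Phi(y)=\int\exp(\sum_jy_j\theta_j^2)\,d\sigma(\theta)$, so that
$\Phi(X)=\int e^{\langle X\theta,\theta\rangle}d\sigma(\theta)$ for symmetric $X$. For $z>0$, the exponential series gives
$$
\int e^{-zH_{\mu,\delta}}\,d\sigma=e^{-zna}\sum_{N=0}^\infty\frac{(zn)^N}{N!}
\int e^{-s_1-\ldots-s_N}\,I_\Phi(\mu;s)\,d\pi_\delta^{\otimes N}(s).
$$
For $y\in[0,\infty)^n$, it follows from (\ref{bmom}) that
$$
\DD^4\Phi(y)\ge\int(\theta_1^2-\theta_2^2)^4\,d\sigma=\frac{144}{n(n+2)(n+4)(n+6)}=:\gamma .
$$
We apply Proposition~\ref{compare} (i) to each term of the series. The $\binom N2$ pairs $m<l$
contribute equally, and summation over $N$ gives
$$
\int e^{-zH_{\nu,\delta}}d\sigma-\int e^{-zH_{\mu,\delta}}d\sigma\ge
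\frac{\gamma\Delta(\mu)}{48}\,z^2\Big(\int s^2e^{-s}d\pi_\delta\Big)^2
\exp\Big(-zn\int(1-e^{-s})\,d\pi_\delta\Big).
$$
Letting $\delta\to0$, we obtain
$$
\int e^{-zH_\nu}d\sigma-\int e^{-zH_\mu}d\sigma\ge
\frac{\gamma\Delta(\mu)}{48}\cdot\frac{p^2(2-p)^2}{16}\,z^2e^{-zn}.
$$
It remains to multiply by $z^{q-1}/\Gamma(q)$ and to integrate over $z>0$.
\proofbox

\noindent{\bf Proof of Theorem~\ref{polar}: } We have $V(S_\mu^*)=\kappa_n\int h_\mu^{-n}d\sigma$.
Since $h_\nu(\theta)\ge\int\|\theta|u^\bot\|^2d\nu(u)=n-1$, we get
$V(S_\nu^*)\le\kappa_n(n-1)^{-n}\le\frac{27}8\kappa_nn^{-n}$. Theorem~\ref{general} with $p=1$ and $q=n$ now yields
$$
1-\frac{V(S_\mu^*)}{V(S_\nu^*)}\ge\frac{\Delta(\mu)}{18\,n^4}\cdot\frac{n+1}{n+2}\cdot\frac n{n+4}\cdot\frac n{n+6}.
$$
The last three factors increase with $n$, and their product is $4/35>18/160$ for $n=3$.
\proofbox

\section{The intrinsic volumes of $S_\mu$}
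\label{secprimal}

In this section, we prove Theorem~\ref{primal}. We write
$$
W(\mu)=V(S_\mu[k],B^n[n-k]),
$$
where the brackets denote multiplicities. This mixed volume is $V_k(S_\mu)$ times a positive
constant depending only on $n$ and $k$. Both $W(\mu)$ and $\Delta(\mu)$ are weakly continuous. By
Carath\'eodory's theorem, there are finitely supported even measures which have the same moments as
$\mu$ up to any given order. We may therefore assume that $\mu$ has finite support. Let $\nu$ be the
cross measure of the basis provided by Lemma~\ref{basis}.

By (\ref{psi}), the kernel $f(t)=\sqrt{1-t^2}$ is an average of the functions $\psi(st^2)$, but over an
unbounded range of $s$. We first pass to a bounded range. Let $\tilde\xi$ be distributed according to
the Gauss-Hermite quadrature rule with $22$ nodes for the standard Gaussian variable $\xi$. By the
error formula for Gaussian quadrature (see \cite[Section~2.7]{DR84}), a polynomial $P$ satisfies
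$\E P(\tilde\xi)\le\E P(\xi)$ if $P^{(44)}\ge0$, and equality holds if $\deg P\le43$. So
$\zeta=\tilde\xi^2$ is bounded by an absolute constant $L$, and
\begin{equation}
\label{zeta}
\E\zeta^j=\E\xi^{2j}\mbox{ \ for }j\le21,\qquad\E\zeta^j\le\E\xi^{2j}\mbox{ \ for all }j .
\end{equation}
From now on, $n$ is sufficiently large, and $C$ denotes absolute constants. We set
$$
\tilde f(t)=\E\,\psi(\zeta t^2),\qquad\tilde h_\mu(\theta)=\int\tilde f(\langle\theta,u\rangle)\,d\mu(u).
$$
By (\ref{zeta}), the function $\chi=\tilde f-f$ is non-negative, and it vanishes to order $44$ at zero.
Since $\tilde f$ is smooth on $[-1,1]$, it follows that
\begin{equation}
\label{chi}
|\chi(t)|+|\chi'(t)|+(1-t^2)|\chi''(t)|\le Cg(t),\qquad\mbox{where }g(t)=\frac{t^{42}}{\sqrt{1-t^2}} .
\end{equation}
For $u\in S^{n-1}$, we have
\begin{equation}
\label{gint}
\int\frac{d\sigma(\theta)}{1-\langle\theta,u\rangle^2}=\frac{n-2}{n-3}\le2,\qquad
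\int g(\langle\theta,u\rangle)\,d\sigma(\theta)\le Cn^{-21},
\end{equation}
where the second estimate follows from the first one and the Cauchy-Schwarz inequality.

As $1\le e^{\zeta t^2/2}\le1+Ct^2$, we deduce from (\ref{hessF}) and the isotropy of $\mu$ that
\begin{equation}
\label{Atilde}
(n-C)\,\Id\le A[\tilde h_\mu]\le(n+C)\,\Id .
\end{equation}
Hence $\tilde h_\mu$ is the support function of a convex body $\tilde S_\mu$, which contains $S_\mu$. The
same applies to $\nu$. Let $\tilde W(\mu)=V(\tilde S_\mu[k],B^n[n-k])$.

\begin{prop}
\label{main}
We have $\tilde W(\mu)-\tilde W(\nu)\ge0.6\,\kappa_nn^{k-6}\binom k2\Delta(\mu)$.
\end{prop}
\proof Let $\zeta_1,\ldots,\zeta_k$ be independent copies of $\zeta$. The support function of $B^n$ is
$F_{0,u}$, so multilinearity and Lemma~\ref{spectral} give
$$
\tilde W(\mu)=\kappa_nn^k\,\E\,I_J(\mu;\zeta_1,\ldots,\zeta_k),
$$
and the same formula holds for $\nu$. If $y\in[0,\infty)^n$ and $\bar y\le L$, then Lemma~\ref{fourth} implies
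$$
-\DD^4J(y)\ge2.9\,e^{-\bar y/2}n^{-4}-\varepsilon\sum_je^{y_j},\qquad\varepsilon=Ce^{-n^{1/4}/2}.
$$
Indeed, we use part (ii) of that lemma if $y_{\max}\le n^{1/4}$, and part (i) otherwise. Now we apply
Proposition~\ref{compare} (ii) to $\Phi=-J$, for fixed $\zeta_1,\ldots,\zeta_k$, and obtain
$$
\frac{\tilde W(\mu)-\tilde W(\nu)}{\kappa_nn^k}\ge
\frac{2.9\,\Delta(\mu)}{24\,n^6}\sum_{m<l}\E\left[\zeta_m^2\zeta_l^2\,e^{-(\zeta_1+\ldots+\zeta_k)/(2n)}\right]
-C\varepsilon n^3\Delta(\mu).
$$
Since $\E\zeta=1$ and $\E\zeta^2=3$, Jensen's inequality shows that each expectation is at least
$9e^{-L/n}e^{-1/2}$. As $2.9\cdot9\,e^{-1/2}/24>0.65$, the assertion follows for large $n$.
\proofbox

The error caused by the smoothing has to be small compared with $\Delta(\mu)$, which may be arbitrarily
close to zero. This is where Lemma~\ref{test} is used.

\begin{prop}
\label{error}
We have $W(\mu)-W(\nu)\ge\tilde W(\mu)-\tilde W(\nu)-C\kappa_nn^{k-7}\Delta(\mu)$.
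\end{prop}
\proof For $l=1,\ldots,k$, let $m_l$ be the mixed area measure of
$(S_\mu[l-1],S_\nu[k-l],B^n[n-k])$, divided by $\kappa_nn^k$. Let $\tilde m_l$ be defined in the same way
by $\tilde S_\mu$ and $\tilde S_\nu$. Replacing the $k$ copies of $S_\nu$ by $S_\mu$ one at a time, and
proceeding likewise with $\tilde S_\nu$, we get
\begin{equation}
\label{tele}
W(\mu)-W(\nu)-\tilde W(\mu)+\tilde W(\nu)=\kappa_nn^{k-1}\sum_{l=1}^k\left(\int U_l\,d\mu-\int U_l\,d\nu\right),
\end{equation}
where
$$
U_l(u)=\int f(\langle\theta,u\rangle)\,dm_l(\theta)-\int\tilde f(\langle\theta,u\rangle)\,d\tilde m_l(\theta).
$$
We fix $l$, and show that the even function $U_l$ satisfies the assumptions of Lemma~\ref{test} with
$\varepsilon=Cn^{-10}$.

We begin by comparing the two measures. We have $\tilde m_l=\tilde\varrho\,\sigma$, where
$$
\tilde\varrho=D\left(n^{-1}A[\tilde h_\mu]\,[l-1],\ n^{-1}A[\tilde h_\nu]\,[k-l],\ \Id\,[n-k]\right).
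$$
The mixed discriminant is monotone on positive semi-definite matrices, so $0\le\tilde\varrho\le C$ by
(\ref{Atilde}). Outside the finite set ${\rm supp}(\mu+\nu)$, the functions $h_\mu$ and $h_\nu$ are smooth,
and there $m_l$ has a density $\varrho\ge0$ which is given by the corresponding formula. Let
$$
R(\theta)=\int g(\langle\theta,u\rangle)\,d(\mu+\nu)(u).
$$
It follows from (\ref{hess}), (\ref{chi}) and (\ref{Atilde}) that
$$
A[h_\mu]\ge A[\tilde h_\mu]-CR\,\Id\ge\left(1-\frac{CR}n\right)A[\tilde h_\mu],
$$
with a new constant in the last expression, and the same holds for $\nu$. Monotonicity and Bernoulli's inequality yield
$\varrho\ge(1-CR)\tilde\varrho$. Thus the function $d=\max\{\tilde\varrho-\varrho,0\}$ satisfies
$d\le C\min\{1,R\}$, and (\ref{gint}) gives
\begin{equation}
\label{dsmall}
\int d^2\,d\sigma\le C\int R\,d\sigma\le Cn^{-20}.
\end{equation}
The measure $m^+=m_l-\tilde m_l+d\cdot\sigma$ is non-negative. Since $S_\mu\subseteq\tilde S_\mu$ and
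$S_\nu\subseteq\tilde S_\nu$, the monotonicity of mixed volumes implies that
$m_l(S^{n-1})\le\tilde m_l(S^{n-1})$. Hence $m^+(S^{n-1})\le Cn^{-10}$ by (\ref{dsmall}).

We now write $U_l=U^+-U^-$, where
$$
U^+(u)=\int f(\langle\theta,u\rangle)\,dm^+(\theta),\qquad
U^-(u)=\int\left(f(\langle\theta,u\rangle)\,d(\theta)+\chi(\langle\theta,u\rangle)\,\tilde\varrho(\theta)\right)d\sigma(\theta).
$$
The function $U^+$ is the support function of a compact convex set contained in $Cn^{-10}B^n$. Let $x_j$ be a
point of this set with $\langle x_j,e_j\rangle=U^+(e_j)$. Then
$$
U^+(u)\ge\langle x_j,u\rangle=U^+(e_j)+\langle x_j|e_j^\bot,u\rangle-\tfrac12\,U^+(e_j)\,\|u-e_j\|^2
$$
for $u\in S^{n-1}$, which is (\ref{semi}) for $U^+$.

To treat $U^-$, let $u(\tau)=e_j\cos\tau+w\sin\tau$, where $w$ is a unit vector in $e_j^\bot$ and
$\tau\in[0,\pi]$. For almost all $\theta$, the function $t(\tau)=\langle\theta,u(\tau)\rangle$ takes its
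values in $(-1,1)$, and it satisfies $t''=-t$ and $(t')^2\le1-t^2$. So $f(t(\tau))$ and its first two
derivatives are at most $2(1-t^2)^{-1/2}$ in absolute value. By (\ref{chi}), $\chi(t(\tau))$ and its
first two derivatives are at most $Cg(t)$ in absolute value. For each $\tau$, the estimates (\ref{gint}),
(\ref{dsmall}) and the Cauchy-Schwarz inequality give
$$
\int\left(\frac{2\,d(\theta)}{\sqrt{1-t^2}}+Cg(t)\,\tilde\varrho(\theta)\right)d\sigma(\theta)\le Cn^{-10}.
$$
In particular, $|U^-|\le Cn^{-10}$. Taylor's formula with integral remainder and Fubini's theorem show that
$$
\left|U^-(u(\tau))-U^-(e_j)-\tau\langle a,w\rangle\right|\le Cn^{-10}\tau^2,
$$
where the vector
$$
a=\int\left(f'(\langle\theta,e_j\rangle)\,d(\theta)+\chi'(\langle\theta,e_j\rangle)\,\tilde\varrho(\theta)\right)\theta|e_j^\bot\,d\sigma(\theta)
$$
does not depend on $w$ and has length at most $Cn^{-10}$. Since
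$\langle a,u(\tau)\rangle=\langle a,w\rangle\sin\tau$ and $\tau\le\frac\pi2\|u(\tau)-e_j\|$, we obtain
(\ref{semi}) for $-U^-$.

By Lemma~\ref{test}, each of the $k\le n$ summands in (\ref{tele}) is at least $-Cn^{-7}\Delta(\mu)$.
\proofbox

\noindent{\bf Proof of Theorem~\ref{primal}: } If $n$ exceeds a suitable absolute constant, then
Propositions~\ref{main} and \ref{error} give
$$
W(\mu)-W(\nu)\ge\frac12\,\kappa_nn^{k-6}\binom k2\Delta(\mu)
$$
for all $k=2,\ldots,n$. Since $S_\nu\subseteq nB^n$, we have $W(\nu)\le\kappa_nn^k$, and the theorem follows.
\proofbox

\section{Sections of convex bodies, and the second intrinsic volume}
\label{seclast}

\noindent{\bf Proof of Corollary~\ref{cube}: } Let $S_{n-1}(K,\cdot)$ be the area measure of $K$. The
coarea formula on $\partial K$ gives $h_{\Psi K}(v)=\int\|v|u^\bot\|\,dS_{n-1}(K,u)$. By C.M.~Petty's
theorem \cite{Pet61}, the even part $\mu$ of the measure $nS_{n-1}(K,\cdot)/S(K)$ is isotropic, and we have
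$\Psi K=\frac{S(K)}nS_\mu$. The measure $\mu$ is a cross measure if and only if $K$ is a rectangular
box whose facets have equal areas; that is, a cube. The corollary now follows from
Theorems~\ref{polar} and \ref{primal}.
\proofbox

For $k=2$, there is a direct argument which needs no assumption on the dimension. In $\R^3$, it shows that
cross measures minimize the surface area of $S_\mu$.

\begin{prop}
\label{second}
If $n\ge3$ and $\mu$ is an even isotropic measure on $S^{n-1}$, then $V_2(S_\mu)\ge V_2(S_\nu)$. Equality
holds only if $\mu$ is a cross measure.
\end{prop}
\proof Let $B_v=B^n\cap v^\bot$, whose support function on $S^{n-1}$ is $f(\langle\cdot,v\rangle)$ with
$f(t)=\sqrt{1-t^2}$. As $n\ge3$, the first area measure of $B_v$ has no atoms
(see \cite[Chapter~4]{Sch14}). Therefore (\ref{hess}) gives
$$
V(B_u,B_v,B^n[n-2])=\frac{(n-2)\kappa_n}{n-1}\int\frac{f(\langle\theta,u\rangle)}{f(\langle\theta,v\rangle)}\,d\sigma(\theta).
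$$
Both $1-f$ and $1/f$ are power series in $t^2$ with positive coefficients, apart from the vanishing constant
term of $1-f$. By Wick's formula,
$\int\langle\theta,u\rangle^{2i}\langle\theta,v\rangle^{2j}d\sigma(\theta)$ is a polynomial in
$\langle u,v\rangle^2$ with non-negative coefficients, and it has degree $2$ if $i=j=2$. Since
$\int f(\langle\theta,v\rangle)^{-1}d\sigma(\theta)$ is finite and independent of $v$, we obtain
$$
V(B_u,B_v,B^n[n-2])=\alpha_0-\sum_{j\ge1}\alpha_j\langle u,v\rangle^{2j}
$$
with summable coefficients $\alpha_j\ge0$ and $\alpha_2>0$. For $j\ge1$, we have
$\int\!\!\int\langle u,v\rangle^{2j}d\mu(u)\,d\mu(v)\le n$, with equality for cross measures. For $j=2$ this
integral equals $n-\Delta(\mu)$. Hence
$$
V(S_\mu[2],B^n[n-2])\ge V(S_\nu[2],B^n[n-2])+\alpha_2\Delta(\mu),
$$
which proves the proposition.
\proofbox

\end{document}
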